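\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{R\'enyi Capacity-Equivocation Region of the Gaussian MIMO Wiretap Channel with a Common Message}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ekrem and Ulukus found all achievable triples of common rate, private rate and equivocation for the Gaussian multiple-input multiple-output (MIMO) wiretap channel. We extend their theorem from Shannon equivocation to R\'enyi equivocation of order $\alpha>1$, a stronger measure of secrecy. For every channel, we obtain the entire region for $1<\alpha\le\alpha_0$, with an explicit $\alpha_0>1$. We can take $\alpha_0=\infty$ for degraded channels, for parallel channels, and whenever the eavesdropper's capacity is at least that of the legitimate user. For these channels, we thus obtain the exact tradeoff between the two rates and the exponent of the eavesdropper's guessing probability. Some restriction on the order is necessary: for each $\alpha>1$, the formula fails for a channel with three transmit antennas.
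\end{abstract}

\section{Introduction}

We study a Gaussian MIMO channel with two receivers. Both must decode a common message. The legitimate user must also decode a private message, about which the eavesdropper should remain as uncertain as possible. Ekrem and Ulukus~\cite{EU} determined all achievable triples $(R_0,R_1,R_e)$ when this uncertainty is measured by Shannon entropy. A large Shannon entropy, however, does not make a message hard to guess. A code of length $n$ that discloses the message with probability $1/n$ can still have full equivocation rate. Arimoto's conditional entropy of order $\alpha>1$~\cite{Arimoto} excludes such codes. At $\alpha=\infty$, it is minus the logarithm of the probability of guessing the message.

Here, we determine the capacity-equivocation region for this measure, for every channel, on an interval of orders whose left endpoint is the result of~\cite{EU}. The formula has the shape of the one in~\cite{EU}, with a new bound on $R_e$. We also disprove the natural conjecture that it holds for all channels and all orders.

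The difficulty comes from the common message. Without it, the converse follows by replacing the eavesdropper's channel with one fixed test channel and paying a divergence, as in~\cite{Omura,DK}. With it, the test channel has to adapt to the code, and the single-letter description of~\cite{CK} is not available. We choose the test channel one letter at a time. The resulting functional is subadditive, and it is superadditive on independent inputs. We reduce it to Gaussian inputs by rotation and the central limit theorem, in the manner of~\cite{Lieb,Carlen,GN}. We also use the coupling bound of~\cite{KW,OH}, channel enhancement~\cite{WSS}, and the interpolation path of~\cite{LV}.

The closest earlier results are the following. i) Under Shannon measures, a second private message, either fully confidential or unprotected, is treated in~\cite{EU2,LLPS2,GN,GP}. ii) Chan~\cite{Chan} gives achievable exponents for the eavesdropper's success probability. iii) Merhav~\cite{Merhav} finds the exact guessing exponent of Wyner's random coding ensemble, and outlines the scalar Gaussian case. Our converse applies to all codes. iv) Hayashi and Tan~\cite{HT} find R\'enyi equivocations of hashed sources. Yu and Tan~\cite{YT} treat a different criterion, the R\'enyi divergence from a prescribed product output law.

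\section{R\'enyi Equivocation}

Logarithms are natural. For $\alpha\in(1,\infty]$, let $\rho=1-1/\alpha\in(0,1]$, and define
\begin{align}
H_\alpha(W|O)=-\frac1\rho\log\E\,\big\|P_{W|O}(\cdot|O)\big\|_\alpha .
\end{align}
We write $H_1=H$ for Shannon entropy, so that $H_\alpha\le H_1$.

A code of length $n$ has independent uniform messages $W_0,W_1$ and a stochastic encoder producing $X^n$. The legitimate user estimates $(W_0,W_1)$ from $Y^n$, and the eavesdropper estimates $W_0$ from $Z^n$. A nonnegative triple $(R_0,R_1,R_e)$ is achievable if there are codes whose rates tend to $R_0,R_1$, whose error probabilities tend to zero, and for which
\begin{align}
\liminf_{n\to\infty}\frac1nH_\alpha(W_1|W_0,Z^n)\ge R_e .
\end{align}
We will use the following change of measure.

\begin{Lem}\label{change}
For any laws $P,Q$ of $(W,O)$, the entropy $H_\alpha(W|O)$ under $P$ is at most $H_Q(W|O)+\rho^{-1}D(Q\|P)$.
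\end{Lem}

Indeed, H\"older's inequality gives $\|P(\cdot|o)\|_\alpha\ge\sum_wP(w|o)Q(w|o)^\rho$, and Jensen's inequality gives $\log\E_P[Q(W|O)^\rho]\ge-\rho H_Q(W|O)-D(Q\|P)$.

\section{Gaussian MIMO Wiretap Channel}

After whitening the noises, the channel is
\begin{align}
Y=H_YX+N_Y,\qquad Z=H_ZX+N_Z,\qquad \frac1n\sum_{i=1}^n\E[X_iX_i^\top]\preceq S,
\end{align}
where $X\in\mathbb R^t$, $Z\in\mathbb R^r$, and $N_Y,N_Z$ are standard Gaussian. By restricting the input to the range of $S$, we assume $S\succ0$. We denote the closure of the set of achievable triples by $\cC_\alpha(S)$.

For $J,K\succeq0$, let
\begin{align}
C_J(K)=\tfrac12\log|I+KJ|,\qquad T_J=2\nabla C_J(K)=J(I+KJ)^{-1}.
\end{align}
By ``channel $J$'' we mean $J^{1/2}X+N$ with $N$ standard Gaussian. If $J\succeq J'$, then channel $J'$ is a degraded version of channel $J$. At any fixed $K$, we have $J\succeq J'$ if and only if $T_J\succeq T_{J'}$. The subscripts $Y,Z$ refer to $J_Y=H_Y^\top H_Y$ and $J_Z=H_Z^\top H_Z$. We set
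\begin{align}
f(K)=C_Y(K)-C_Z(K),\qquad R_{0j}(K)=C_j(S)-C_j(K),\quad j=Y,Z .
\end{align}

\begin{Theo}[\cite{EU}]\label{old}
$\cC_1(S)$ consists of the nonnegative triples that satisfy, for some $0\preceq K\preceq S$,
\begin{align*}
R_e\le\min\{R_1,f(K)\},\quad R_0+R_1\le C_Y(K)+\min_jR_{0j}(K),\quad R_0\le\min_jR_{0j}(K).
\end{align*}
\end{Theo}

Let $\lambda_i$ be the eigenvalues of $(I+KJ)^{-1}(I+KJ_Y)$. The secrecy capacity against channel $J$ under the covariance constraint $K$ is~\cite{LS,BLPS,LLPS}
\begin{align}\label{sec}
s(K,J)=\max_{0\preceq K'\preceq K}\{C_Y(K')-C_J(K')\}=\tfrac12\sum_i\log^+\lambda_i .
\end{align}
Let $Q=(G,\Sigma)$ denote the channel $Z'=GX+N'$, where $G$ is $r\times t$ and $N'\sim\mathcal N(0,\Sigma)$, $\Sigma\succ0$. Let $J_Q=G^\top\Sigma^{-1}G$. The divergence of $Q$ from the eavesdropper's channel is
\begin{align}
d(K,Q)=\tfrac12\left[\tr\big((G-H_Z)K(G-H_Z)^\top\big)+\tr\Sigma-r-\log|\Sigma|\right].
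\end{align}
We define
\begin{align}\label{edef}
e_\alpha(K)=\min_Q\left\{s(K,J_Q)+\rho^{-1}d(K,Q)\right\}.
\end{align}
The minimum exists, because only the restriction of $G$ to the range of $K$ matters, and $d$ is coercive in this restriction and $\Sigma$. The function $e_\alpha$ is nondecreasing and upper semicontinuous.

Let $\cR_\alpha(S)$ be the set of nonnegative triples that satisfy
\begin{align}
R_e&\le\min\{R_1,\E\,e_\alpha(K)\},\label{r1}\\
R_0+R_1&\le\E\,C_Y(K)+\min\{\E R_{0Y}(K),\E R_{0Z}(K)\},\label{r2}\\
R_0&\le\min\{\E R_{0Y}(K),\E R_{0Z}(K)\}\label{r3}
\end{align}
for some random matrix $0\preceq K\preceq S$ with finitely many values. The randomness of $K$ represents time-sharing.

We call the channel \emph{split} if $H_Y,H_Z,S$ are block diagonal with two blocks $a,b$, possibly empty, such that $J_Z\preceq J_Y$ on block $a$ and $J_Y\preceq J_Z$ on block $b$. Degraded channels are split, and so are channels with diagonal $H_Y,H_Z,S$. Our main result is the following.

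\begin{Theo}\label{main}
Let $\alpha_0=\infty$ if the channel is split or if $C_Z(S)\ge C_Y(S)$. Otherwise, let
\begin{align}\label{a0}
\alpha_0=1+\frac{s(S,J_Z)-f(S)}{5\,C_Y(S)} .
\end{align}
Then $\alpha_0>1$, and $\cC_\alpha(S)=\cR_\alpha(S)$ for all $1<\alpha\le\alpha_0$.
\end{Theo}

By (\ref{sec}), the numerator in (\ref{a0}) vanishes only if $J_Z\preceq J_Y$, so that $\alpha_0>1$. As $\alpha\downarrow1$, $e_\alpha(K)$ tends uniformly to $s(K,J_Z)$; see (\ref{elow}). With this limit and a deterministic $K$, (\ref{r1})--(\ref{r3}) describe the region in Theorem~\ref{old}, since $K$ can be replaced by the maximizer in (\ref{sec}). The next two theorems concern arbitrary orders.

\begin{Theo}\label{all}
For every channel and every $\alpha\in(1,\infty]$, we have $\cR_\alpha(S)\subseteq\cC_\alpha(S)$, and the two sets agree in the half-space $R_e\ge C_Y(S)-C_Z(S)$. If $\alpha<\infty$ and $(R_0,R_1,R_e)\in\cC_\alpha(S)$, then $(R_0,R_1,(R_e-\frac r2\log\alpha)^+)\in\cR_\alpha(S)$.
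\end{Theo}

\begin{Theo}\label{counter}
For every $\alpha\in(1,\infty]$, there is a channel with $t=3$ for which $\cC_\alpha(S)\ne\cR_\alpha(S)$.
\end{Theo}

\section{Proof of Achievability}

We first describe the minimizer in (\ref{edef}). A \emph{normal form} for $K$ consists of linear coordinates on the range of $K$, a channel $Q=(G,\Sigma)$, and diagonal matrices $\Lambda=\diag(\lambda_i)$, $V=\diag(v_i)$ with the following properties. In these coordinates, with $F=\Sigma^{-1/2}G$,
\begin{align}
K^{-1}+F^\top F&=I,& K^{-1}+J_Y&=\Lambda,\label{nf1}\\
\Sigma&=I-\rho FVF^\top,& H_Z&=\Sigma^{-1/2}F(I-\rho V).\label{nf2}
\end{align}
Moreover, $0\le v_i\le1$, with $v_i=1$ if $\lambda_i>1$ and $v_i=0$ if $\lambda_i<1$. The \emph{value} of the normal form is the objective of (\ref{edef}) at $Q$, namely
\begin{align}
e=\tfrac12\sum_iv_i\log\lambda_i+\rho^{-1}d(K,Q).
\end{align}

\begin{Lem}\label{normal}
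We have the following facts.
\begin{enumerate}
\item Every $K$ has a normal form of value $e_\alpha(K)$.
\item If $J_Z\preceq J_Y$, then $J_Q\preceq J_Y$ on the range of $K$, in every normal form.
\item If $K$ has a normal form of value $e$, then so does some $0\preceq K'\preceq K$ with $f(K')\ge e$. In particular, $e\le C_Y(K)$.
\end{enumerate}
\end{Lem}

The proof is given in Appendix~\ref{pnormal}. We now show that, for any normal form of any $K\preceq S$, the triples in (\ref{r1})--(\ref{r3}) with $e$ in place of $e_\alpha(K)$ belong to $\cC_\alpha(S)$. A direct sum of normal forms is a normal form for several channel uses taken together, and the values add. Hence, this also covers a random $K$ with rational probabilities, and $\cR_\alpha(S)\subseteq\cC_\alpha(S)$ follows by closure. The code has one superposition layer per coordinate; for layered MIMO wiretap codes under Shannon measures, see~\cite{KKK}.

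\subsection{A Factorization of the Eavesdropper's Channel}

Let $X\sim\mathcal N(0,K)$ have coordinates $\xi_1,\dots,\xi_k$, ordered so that $v_1\le\dots\le v_k$. Let $p$ denote true densities, and let $q$ denote densities under $Q$. By (\ref{nf1}), the $\xi_i$ are independent given $Y$, with variances $1/\lambda_i$. Under $Q$, they are independent given $Z'=z$, with unit variances and mean vector $F^\top\Sigma^{-1/2}z$. By (\ref{nf2}),
\begin{align*}
\Sigma^{-1}-I=\rho\Sigma^{-1/2}FVF^\top\Sigma^{-1/2},\qquad \Sigma^{-1}G-H_Z=\rho\Sigma^{-1/2}FV .
\end{align*}
Comparing the terms that involve $z$, we see that $q(z|x)/p(z|x)$ equals $\prod_iq(\xi_i|z)^{\rho v_i}$ times a function of $x$. Define
\begin{align*}
\ell_i=\frac{q(z|\xi_1,\dots,\xi_i)}{q(z|\xi_1,\dots,\xi_{i-1})}=\frac{q(\xi_i|z)}{p(\xi_i|\xi^{i-1})},\qquad\theta_i=1-\rho v_i .
\end{align*}
Then $1\ge\theta_1\ge\dots\ge\theta_k\ge1/\alpha$, and for a quadratic polynomial $b$,
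\begin{align}\label{factor}
p(z|x)=e^{b(x)}q(z)\prod_i\ell_i^{\theta_i}.
\end{align}
Taking logarithms and averaging under $Q$ gives $\E b(X)=\rho\sum_iv_iI(\xi_i;Z'|\xi^{i-1})-d(K,Q)$. Let $r_i=I(\xi_i;Y|\xi^{i-1})$. Since $r_i=I(\xi_i;Z'|\xi^{i-1})+\frac12\log\lambda_i$, we get
\begin{align}\label{exponent}
\sum_ir_i=C_Y(K),\qquad\rho\sum_iv_ir_i-\E b(X)=\rho e .
\end{align}

\subsection{The Code}\label{code}

Fix $\delta>0$. We draw common codewords i.i.d.\ from $\mathcal N(0,S-K)$, at rate at most $(\min_jR_{0j}(K)-\delta)^+$. For each of them, we draw an independent tree of depth $k$. A node at depth $i-1$ has $M_i$ children, where $M_i$ is the largest power of two not exceeding $\exp(n(r_i-\delta)^+)$. Each child carries a sequence drawn from $p(\xi_i|\xi^{i-1})$ given its ancestors. Each of the $M=\prod_iM_i$ leaves thus gives a private codeword $x^n$.

Let $L$ be a uniform leaf. The transmitter sends the sum of the common and private codewords, with one exception. It sends zero if the empirical second moment of the sum is not $\preceq(1+\delta)S$, or if $\sum_{l=1}^nb(x_l)>n(\E b+\delta)$. The exception has vanishing probability. Appending $\lceil\delta n\rceil$ zeros meets the covariance constraint. By the usual superposition argument, both receivers decode $W_0$ and the legitimate user decodes $L$, with vanishing average error.

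We next bound the equivocation. Fix $W_0$ and $z^n$, subtract the image of the common codeword from $z^n$, and let $\ell_i$ now denote products over the block. Define $A_k=1$ at the leaves, and
\begin{align*}
A_{i-1}=\Big(\sum_{\rm children}\ell_iA_i^{1/\theta_i}\Big)^{\theta_i}.
\end{align*}
If $\theta_i=0$, which requires $\alpha=\infty$, we put $A_{i-1}=1$. Since $\|\cdot\|_\alpha\le\|\cdot\|_{1/\theta_i}$, the $\alpha$-norm of $\prod_i\ell_i^{\theta_i}$ over the leaves is at most $A_0$. Given the ancestors of a node, its $\ell_i$ has mean one. Since $1/\theta_i\le1/\theta_{i+1}$, Jensen's inequality and backward induction give, for $\theta_i>0$,
\begin{align*}
\E\big[A_{i-1}^{1/\theta_i}\,\big|\,\text{sequences up to depth }i-1\big]\le\Big(\prod_{j\ge i}M_j^{\theta_j}\Big)^{1/\theta_i}.
\end{align*}
Hence $\E A_0\le\prod_iM_i^{\theta_i}$. The exceptional leaves all have the same output density. Using the triangle inequality and (\ref{factor}), and integrating over $z^n$, we obtain
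\begin{align}
\E\exp\big(-\rho H_\alpha(L|W_0,Z^n)\big)&\le\exp\big(n(\E b+\delta)\big)\prod_iM_i^{-\rho v_i}+M^{-\rho}\nonumber\\
&\le\exp\big(-n\rho(e-O(\delta))\big)\label{leaf}
\end{align}
for large $n$, where (\ref{leaf}) is due to (\ref{exponent}) and $e\le C_Y(K)$. By Markov's inequality, one codebook meets both this bound and the error bound up to a factor of three.

To adjust the private rate, we use the following form of privacy amplification, proved in Appendix~\ref{phash}.

\begin{Lem}\label{hash}
Let $B$ divide $M$, and let $h$ be a uniformly random partition of $\{1,\dots,M\}$ into $B$ cells of equal size. For every probability vector $\pi$, the vector $h\pi$ of cell probabilities satisfies $\E\|h\pi\|_\alpha\le\log_2(3B)\,(\|\pi\|_\alpha+B^{-\rho})$.
\end{Lem}

We let the private message be the cell of $L$, and the encoder pick $L$ uniformly in that cell. We apply Lemma~\ref{hash} to the posterior of $L$ and fix a good partition. Every rate $R_1'\le C_Y(K)$ is then achieved with equivocation $\min\{R_1',e\}$, up to $O(\delta)$. For a general triple, we take $R_1'=\min\{R_1,C_Y(K)\}$, write $W_1=(W_1',W_1'')$, and send $W_1''$ in the common layer. The triangle inequality gives $H_\alpha(W_1',W_1''|O)\ge H_\alpha(W_1'|W_1'',O)$. Letting $\delta\to0$ completes the proof of achievability.

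\section{Proof of the Converse}

Let $\mathcal D\subset\mathbb R^3$ be the set of triples with $R_0\le\min_j\E R_{0j}(K)$, $R_1\le\E C_Y(K)$ and $R_e\le\E e_\alpha(K)$ for some random $K$. It is closed and convex. Since $R_e\le R_1$ always holds, it suffices to show $\cC_\alpha(S)\subseteq\mathcal D$. Fix weights $\mu_0,\mu_1,\mu\ge0$, and let
\begin{align}
\kappa=\mu_0-\mu_1,\qquad g_\beta(K)=\mu e_\alpha(K)+\beta f(K)-\kappa C_Y(K).
\end{align}
We note that $R_{0Z}(K)-R_{0Y}(K)=f(K)-f(S)$. By the minimax theorem,
\begin{align}\label{support}
\max_{\mathcal D}\,(\mu_0R_0+\mu_1R_1+\mu R_e)=\min_{0\le\beta\le\mu_0}\Big\{\mu_0C_Y(S)-\beta f(S)+\max_{0\preceq K\preceq S}g_\beta(K)\Big\}.
\end{align}
We assume $\kappa\ge0$; the other case is treated in Section~\ref{zero}. For a given $\beta\in[0,\mu_0]$, we choose constants $m,\nu$ and define $a_1,a_2$ by
\begin{align}\label{weights}
m\ge\mu,\quad\nu\ge0,\quad m-\nu=\mu+\beta-\kappa,\qquad a_2=\min\{m,\beta\},\quad a_1=m-a_2 .
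\end{align}
Unless stated otherwise, $m=\mu+\beta$ and $\nu=\kappa$.

Let $X$ be a block of inputs with finite second moment, and let $U$ be arbitrary side information. A \emph{test} is a conditional law of $(Y,Z,Z')$ given $(U,X)$ with two properties. First, $Y$ and $Z$ each follow their true channel from $X$. Second, $D=D(P_{Z'|XU}\|P_{Z|X}|P_{XU})$ is finite. With $T=(Y,Z')$, the \emph{cost} of the test is
\begin{align}
c={}&a_1I(X;T|U)+a_2I(X;T,Z|U)-\nu I(X;Y|U)-\beta I(X;Z|U)\nonumber\\
&+\mu\big[\rho^{-1}D-I(X;Z'|U)\big].\label{cost}
\end{align}
Let $\Psi(X|U)$ be the infimum of the cost over tests. It is finite. It does not change if we translate $X$ by a function of $U$, or apply an orthogonal transformation across the letters of the block.

Consider a code, and any test for $U=W_0$, $X=X^n$. By Fano's inequality, up to $o(n)$,
\begin{align*}
nR_0\le nC_Y(S)-I(X;Y|U),\quad nR_0\le nC_Z(S)-I(X;Z|U),\quad nR_1\le I(X;Y|U).
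\end{align*}
Also, $H(W_1|U,Z')\le I(X;Y|Z',U)+H(W_1|U,Y)$. Thus, Lemma~\ref{change} and data processing give
\begin{align*}
nR_e\le I(X;T|U)-I(X;Z'|U)+\rho^{-1}D+o(n),
\end{align*}
where $o(n)$ does not depend on the test. We add these four bounds with weights $\mu_0-\beta,\beta,\mu_1,\mu$. Using $I(X;Y|U)\le I(X;T|U)\le I(X;T,Z|U)$, we get
\begin{align}\label{nletter}
\mu_0R_0+\mu_1R_1+\mu R_e\le\mu_0C_Y(S)-\beta f(S)+\tfrac1n\Psi(X^n|W_0)+o(1).
\end{align}

The next lemma gives the two properties of $\Psi$ that we need. For a test, we write $O=T$ if $a_1>0$, and $O=(T,Z)$ if $a_1=0$.

\begin{Lem}\label{additive}
Let $X=(X_1,X_2)$.
\begin{enumerate}
\item Apply a test of cost $c_1$ to $(U,X_1)$, and then a test of cost $c_2$ to $((U,O_1),X_2)$. The result is a test for $(U,X)$ of cost at most $c_1+c_2$.
\item Let $(U_1,X_1)$ and $(U_2,X_2)$ be independent, and let $U=(U_1,U_2)$. The cost of any test for $(U,X)$ is at least the sum of the costs of its two marginals.
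\end{enumerate}
\end{Lem}

The proof is given in Appendix~\ref{padditive}. We next consider Gaussian tests. For a channel $Q$ and matrices $J_1,J_2$ with
\begin{align}\label{order}
J_1\succeq J_Y,\quad J_1\succeq J_Q,\quad J_2\succeq J_1,\quad J_2\succeq J_Z,
\end{align}
we define
\begin{align}
\phi(K)={}&a_1C_{J_1}(K)+a_2C_{J_2}(K)-\nu C_Y(K)-\beta C_Z(K)\nonumber\\
&+\mu\big[\rho^{-1}d(K,Q)-C_{J_Q}(K)\big].\label{phi}
\end{align}
Let $\psi(K)$ be the infimum of $\phi(K)$ over $(Q,J_1,J_2)$. It is upper semicontinuous.

We note that $\psi(K)$ is also the infimum of the cost over tests that are jointly Gaussian with $X\sim\mathcal N(0,K)$. Indeed, given (\ref{order}), we can degrade channel $J_2$ to $Z$ and to channel $J_1$, and degrade the latter to $Y$ and $Z'$. This test costs at most $\phi(K)$. Conversely, a centered Gaussian test of finite cost determines $Q,J_1,J_2$ on the range of $K$ through its conditional covariances; a matrix whose weight is zero can be chosen freely. To extend them to $\mathbb R^t$, we add $\epsilon I$ to $J_1$ and $2\epsilon I$ to $J_2$, and use large multiples of $I$ on the orthogonal complement.

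\begin{Lem}\label{extremal}
If $\frac1n\sum_i\E[X_iX_i^\top]\preceq S$, then $\Psi(X^n|U)\le n\max_{0\preceq K\preceq S}\psi(K)$.
\end{Lem}

The proof is given in Appendix~\ref{pextremal}. In view of (\ref{support}) and (\ref{nletter}), it remains to show
\begin{align}\label{goal}
\max_{0\preceq K\preceq S}\psi(K)\le\max_{0\preceq K\preceq S}g_\beta(K)
\end{align}
for one minimizing $\beta$ in (\ref{support}). We treat three cases.

\subsection{$\beta=0$}\label{zero}

Here $a_1=\mu$ and $a_2=0$. Given $Q$, we choose coordinates in which (\ref{nf1}) holds, and set $K^{-1}+J_1=\diag(\max\{1,\lambda_i\})$. Then $C_{J_1}(K)-C_{J_Q}(K)=s(K,J_Q)$. Hence $\psi\le g_0$, which proves (\ref{goal}). Whether or not $\beta=0$ is a minimizer, we have shown that
\begin{align}\label{bob}
\mu_0R_0+\mu_1R_1+\mu R_e\le\mu_0C_Y(S)+\max_Kg_0(K)
\end{align}
on $\cC_\alpha(S)$, for every channel and every $\alpha$. If $\kappa<0$, we raise $\mu_0$ to $\mu_1$ and use (\ref{bob}). The resulting bound is $\mu_1C_Y(S)+\mu e_\alpha(S)$, which equals the right side of (\ref{bob}) for the original weights and is attained in $\mathcal D$ by $K=S$. This settles the case $\kappa<0$.

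We record three consequences. First, (\ref{bob}) gives $R_e\le e_\alpha(S)$. Comparing with the achievability proof for $S=K$, we see that every normal form of $K$ has value $e_\alpha(K)$. By the third part of Lemma~\ref{normal}, for every $K$ there is a $K'$ with
\begin{align}\label{trim}
0\preceq K'\preceq K,\qquad f(K')\ge e_\alpha(K')=e_\alpha(K).
\end{align}

Second, suppose that $C_Z(S)\ge C_Y(S)$. By (\ref{trim}), $g_0$ has a maximizer $K'$ with $f(K')\ge0\ge f(S)$. Thus, $\beta=0$ is a minimizer in (\ref{support}). This proves Theorem~\ref{main} for these channels.

Third, since (\ref{bob}) holds for all weights, every achievable triple satisfies $R_0\le\E R_{0Y}(K)$, $R_1\le\E C_Y(K)$ and $R_e\le\E e_\alpha(K)$ for some random $K$. We replace $K$ by $K'$. If $R_e\ge f(S)$, then $\E f(K')\ge f(S)$, so that $\E R_{0Z}(K')\ge\E R_{0Y}(K')\ge R_0$. The right side of (\ref{r2}) becomes $C_Y(S)$. Hence the triple is in $\cR_\alpha(S)$, which is the half-space statement of Theorem~\ref{all}.

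\subsection{$\beta>0$, Split Channels}

Let $X=(X_a,X_b)\sim\mathcal N(0,K)$. We draw $Z_b$, degrade it to $Y_b$, and set $Z_b'=Z_b$. Let $K_a=\Cov(X_a|Z_b)$ and $K'=K_a\oplus0\preceq S$. We take a normal form of $K_a$ for block $a$, with channel $Q$. Padding $F$ with zero rows gives a normal form of $K'$, so its value is $e_\alpha(K')$.

Next, we draw $Y_a$ and degrade it to $Z_a$. We let $Z_a'$ be the output of $Q$ for the input $X_a-\E[X_a|Z_b]$, plus $\E[Z_a|Z_b]$. By the second part of Lemma~\ref{normal}, $Z_a'$ can be generated from $(Y_a,Z_b)$. With $i_b=I(X;Z_b)$, this Gaussian test has $D=d(K_a,Q)$ and
\begin{align*}
I(X;T)=I(X;T,Z)&=i_b+C_Y(K'),&I(X;Z')&=i_b+C_{J_Q}(K_a),\\
I(X;Z)&=i_b+C_Z(K'),&I(X;Y)&\ge C_Y(K').
\end{align*}
Since $m=\mu+\beta$, the terms $i_b$ cancel in the cost. Hence $\psi(K)\le g_\beta(K')$, which proves (\ref{goal}).

\subsection{$\beta>0$, Remaining Channels}

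Now $f(S)>0$, and $\alpha\le\alpha_0$ with $\alpha_0$ given by (\ref{a0}). In particular, $\alpha\le6/5$ and $\rho\le1/6$. We will use the function
\begin{align}
\Gamma(K)=\max_Q\{C_{J_Q}(K)-\rho^{-1}d(K,Q)\},
\end{align}
which is the Gaussian form of the variational expression for Augustin information~\cite{Nak}.

\begin{Lem}\label{augustin}
Let $1<\alpha<\infty$. Then $\Gamma$ is smooth on $K\succeq0$, and $\Gamma(K)\le C_Z(\alpha K)$. For each $K$, there is a matrix $0\prec\Phi\preceq(\alpha-1)I$ such that $G=(I+\Phi)H_Z$, $\Sigma=(I+\Phi)/\alpha$ is a maximizer, and
\begin{gather*}
(\Sigma+GKG^\top)^{-1}=\rho^{-1}\Phi(I+\Phi)^{-1},\\
T_\alpha:=2\nabla\Gamma(K)=\rho^{-1}H_Z^\top\Phi H_Z,\qquad T_Z\preceq T_\alpha\preceq\alpha T_Z .
\end{gather*}
\end{Lem}

The proof is given in Appendix~\ref{paugustin}. For every channel and every finite $\alpha$, (\ref{sec}) and (\ref{edef}) give
\begin{align}\label{elow}
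e_\alpha(K)\ge C_Y(K)-\Gamma(K)\ge f(K)-\min\{(\alpha-1)C_Z(K),\tfrac r2\log\alpha\}.
\end{align}
Together with $\cC_\alpha(S)\subseteq\cC_1(S)$ and Theorem~\ref{old}, this proves the last statement of Theorem~\ref{all}.

We first show that $\kappa$ is not small. At a saddle point of (\ref{support}) with $\beta>0$, the optimal random $K$ is supported on maximizers of $g_\beta$ and has $\E f(K)\le f(S)$. Hence, some maximizer $K$ has $f(K)\le f(S)$. Comparing it with the $K'$ of (\ref{trim}) gives $f(K)\ge f(K')\ge e_\alpha(K)$. Therefore, $\max g_\beta\le(\mu+\beta)f(S)$. On the other hand, (\ref{trim}) applied to $S$ gives $\max g_\beta\ge(\mu+\beta)e_\alpha(S)-\kappa C_Y(S)$. By (\ref{elow}) and monotonicity, $e_\alpha(S)\ge s(S,J_Z)-(\alpha-1)C_Y(S)$. Using (\ref{a0}), we conclude that
\begin{align}\label{margin}
\kappa\ge4(\alpha-1)(\mu+\beta).
\end{align}
We can therefore choose $m=\mu+(1-2\rho)\beta$ and $\nu=\kappa-2\rho\beta$ in (\ref{weights}).

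Let $K^*$ maximize the smooth function $\chi=(m-\nu)C_Y-\beta C_Z-\mu\Gamma$ over $0\preceq K\preceq S$. We have $\chi\le g_\beta$ by (\ref{elow}), and $\chi\le\psi$ by (\ref{order}) and (\ref{phi}). From now on, all gradients and $\Phi$ are taken at $K^*$. The KKT conditions give $M,M_S\succeq0$ with
\begin{align}\label{kkt}
m(T_Y+M)=\mu T_\alpha+\beta T_Z+\nu T_Y+M_S,\qquad MK^*=0,\qquad M_S(S-K^*)=0 .
\end{align}

We use these multipliers to construct $(Q,J_1,J_2)$. Since $T_Z\succeq(1-\rho)T_\alpha$, (\ref{kkt}) implies $T_\alpha\preceq M+T_Y$. Thus, $(\Phi/\rho)^{1/2}H_Z$ is a contraction times the matrix obtained by stacking $M^{1/2}$ on $T_Y^{1/2}$. In particular,
\begin{align*}
(\Phi/\rho)^{1/2}H_Z=A_1+A_2,\qquad A_1^\top A_1\preceq M,\qquad A_2^\top A_2\preceq T_Y .
\end{align*}
Let $M_1=A_1^\top\Phi(I+\Phi)^{-1}A_1$ and $M_2=A_2^\top\Phi A_2$. Then
\begin{align}\label{small}
M_1\preceq\rho M,\qquad M_1\preceq2\rho(T_\alpha+T_Y),\qquad M_2\preceq(\alpha-1)T_Y .
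\end{align}
We define
\begin{align*}
G&=H_Z+(\rho\Phi)^{1/2}A_2,&\Sigma&=(I+\Phi)/\alpha,\\
J_1&=J_Y+M-\frac{\mu+a_2}mM_1,&J_2&=J_1+M_1 .
\end{align*}
Since $A_1K^*=0$, this $Q$ agrees with the maximizer of Lemma~\ref{augustin} on the range of $K^*$. Hence
\begin{align}
T_{J_Q}&=\big(A_1+(I+\Phi)A_2\big)^\top(I+\Phi)^{-1}\big(A_1+(I+\Phi)A_2\big)\nonumber\\
&=T_\alpha-M_1+M_2,\label{tq}
\end{align}
and $2\rho^{-1}\nabla_Kd(K,Q)=M_2$. Since $(J_i-J_Y)K^*=0$, we also have $T_{J_i}=T_Y+J_i-J_Y$ and $C_{J_i}(K^*)=C_Y(K^*)$ for $i=1,2$.

We now verify (\ref{order}). Clearly $J_2\succeq J_1$. We have $J_1\succeq J_Y$ by (\ref{small}) and $\rho(\mu+\beta)\le m$. Next,
\begin{align}
m(T_{J_1}-T_{J_Q})&=\beta T_Z+\nu T_Y+M_S-(m-\mu)T_\alpha-(\mu+a_2-m)M_1-mM_2\label{e1}\\
&\succeq\beta\rho(1-4\rho)T_\alpha+\big[\kappa-(2\rho+4\rho^2)\beta-(\alpha-1)m\big]T_Y\label{e2}\\
&\succeq0,\label{e3}
\end{align}
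where (\ref{e1}) comes from (\ref{kkt}) and (\ref{tq}), (\ref{e2}) from (\ref{small}) and $\mu+a_2-m\le2\rho\beta$, and (\ref{e3}) from (\ref{margin}) and $\rho\le\min\{\alpha-1,1/6\}$. Finally, $T_{J_2}\succeq T_{J_Q}+M_1\succeq T_\alpha\succeq T_Z$. Thus (\ref{order}) holds.

For this choice, $\phi(K^*)=\chi(K^*)$, and hence $\psi(K^*)=\chi(K^*)$. By (\ref{kkt}) and (\ref{tq}),
\begin{align*}
2\nabla\phi(K^*)=mT_{J_1}+a_2M_1-\mu(T_\alpha-M_1)-\nu T_Y-\beta T_Z=M_S .
\end{align*}
Since $\phi$ is smooth and $\tr M_S(K-K^*)\le0$ for $K\preceq S$, there is a constant $c_0$ with
\begin{align}\label{local}
\psi(K)\le\psi(K^*)+c_0\|K-K^*\|^2,\qquad0\preceq K\preceq S .
\end{align}

\begin{Lem}\label{global}
If (\ref{local}) holds, then $K^*$ maximizes $\psi$ over $0\preceq K\preceq S$.
\end{Lem}

The proof is given in Appendix~\ref{pglobal}. We obtain $\max\psi=\chi(K^*)\le g_\beta(K^*)$, which is (\ref{goal}). This completes the proofs of Theorems~\ref{main} and~\ref{all}.

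\section{Proof of Theorem~\ref{counter}}

We construct a channel in which one private layer adds to the R\'enyi equivocation, although the eavesdropper typically decodes it. Decoding this layer helps the eavesdropper to find the common message.

Block $a$ has two inputs, and we specify it through a normal form. For a small $\epsilon\in(0,\rho)$, let
\begin{align*}
P=\frac14\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad F=P^{1/2},\quad\rho V=\diag(\epsilon^2,\epsilon),\quad S_a=(I-P)^{-1},\quad H_Y=F,
\end{align*}
and define $\Sigma$ and $H_Z$ by (\ref{nf2}). With $G=\Sigma^{1/2}F$, this is a normal form of $S_a$ in which $\Lambda=I$ and $J_Q=J_Y=P$. Its value is $e=\rho^{-1}d(S_a,Q)$. For $X_a=(\xi_1,\xi_2)\sim\mathcal N(0,S_a)$,
\begin{align*}
\Cov(X_a|Z_a)^{-1}=I-\rho(VP+PV-PVP)+O(\epsilon^2).
\end{align*}
Thus, $\xi_1$ has variance $1-\epsilon/16+O(\epsilon^2)$ given $Z_a$, and variance $1$ given $Y_a$. We fix $\epsilon$ so that $I(\xi_1;Z_a)>I(\xi_1;Y_a)=r_1$.

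The matrix $B=G-H_Z=\rho\Sigma^{-1/2}FV(I-P)$ is invertible. We choose $\gamma\in(0,1)$ with $\rho^{-1}B^\top B\succ\gamma P$. Block $b$ is scalar, with $S_b=1$, $J_Y=1$ and $J_Z=1-\eta$. Here $\eta\in(0,\gamma)$ is small enough that
\begin{align}\label{joint}
\tfrac12\log2+r_1<\tfrac12\log(2-\eta)+I(\xi_1;Z_a).
\end{align}
Let $S=S_a\oplus1$ and $K_0=S_a\oplus0$. We consider the triple $(\frac12\log2,\,C_Y(K_0),\,e)$.

We use the code of Section~\ref{code} for $K_0$, with common rate just below $\frac12\log2=R_{0Y}(K_0)$. The legitimate user's decoder and the bound (\ref{leaf}) are unchanged. The eavesdropper looks for a common codeword that, together with some first-layer sequence of its tree, is jointly typical with $Z^n$. This is the indirect decoding of~\cite{NE}. The trees are independent, so it succeeds by (\ref{joint}). Hence the triple is in $\cC_\alpha(S)$.

Next, let $0\preceq K\preceq S$ and $X\sim\mathcal N(0,K)$. Let $i_b=I(X;Y_b)$ and $K_a=\Cov(X_a|Y_b)$, so that $C_Y(K)=i_b+C_P(K_a)$. We apply the first part of Lemma~\ref{additive} with $\mu=m=1$ and $\beta=\nu=0$. For these weights, $\psi=e_\alpha$, because $C_{J_1}(K)-C_{J_Q}(K)\ge s(K,J_Q)$ under (\ref{order}). On block $b$, we let $Z_b'=Z_b$ be degraded from $Y_b$. This costs $I(X;Y_b)-I(X;Z_b)\le\eta i_b$. On block $a$, we use $Q$, generated from $Y_a$ and centered using $Y_b$. We get
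\begin{align*}
e_\alpha(K)\le\eta i_b+e-\tfrac1{2\rho}\tr\big(B^\top B(S_a-K_a)\big).
\end{align*}
Also, $C_P(S_a)-C_P(K_a)\le\frac12\tr P(S_a-K_a)$. By the choice of $\gamma$ and $\eta$,
\begin{align}\label{face}
e_\alpha(K)-\gamma C_Y(K)\le e-\gamma C_Y(K_0),
\end{align}
with equality only if $i_b=0$ and $K_a=S_a$, that is, only if $K=K_0$.

If the triple were in $\cR_\alpha(S)$, then (\ref{r1}) and (\ref{r3}) would give $\E e_\alpha(K)\ge e$ and $\E C_Y(K)\le C_Y(K_0)$. By (\ref{face}), $K=K_0$ almost surely. Then (\ref{r3}) would give $\frac12\log2\le\frac12\log(2-\eta)$, a contradiction.

\section{Conclusions}

We extended the capacity-equivocation region of the Gaussian MIMO wiretap channel to R\'enyi equivocation. The characterization is exact for every channel up to an explicit order $\alpha_0>1$. It is exact for all orders when the channel is split or the eavesdropper has the larger capacity. No order above one works for all channels. For the other channels and $\alpha>\alpha_0$, the part of the region with $R_e<C_Y(S)-C_Z(S)$ remains undetermined. There, we have only the gap of $\frac r2\log\alpha$ in Theorem~\ref{all}.

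\appendix

\section{Proof of Lemma~\ref{normal}}\label{pnormal}

We work on the range of $K$. Let $Q$ minimize (\ref{edef}), and choose coordinates satisfying (\ref{nf1}) by simultaneous diagonalization. As a function of the error covariance $B=(K^{-1}+J_Q)^{-1}$, we have
\begin{align*}
s(K,J_Q)=\tfrac12\tr\big[\log(\Lambda^{1/2}B\Lambda^{1/2})\big]_+ ,
\end{align*}
where $[\cdot]_+$ is the positive part. This is a convex function composed with a smooth map, and $B=I$ at the minimizer. A subgradient $V$ of $\tr[\cdot]_+$ at $\log\Lambda$ satisfies $0\preceq V\preceq I$. It equals the identity where $\lambda_i>1$ and vanishes where $\lambda_i<1$. In particular, it commutes with $\Lambda$. By the chain rule, $Q$ is stationary for $\frac12\tr VB+\rho^{-1}d(K,Q)$, for some such $V$. A rotation in the eigenspace $\lambda_i=1$ makes $V$ diagonal.

Now $B=(I-AG)K(I-AG)^\top+A\Sigma A^\top$, where $A=F^\top\Sigma^{-1/2}$ is the optimal estimator. We may hold $A$ fixed when differentiating. Stationarity in $\Sigma$ and $G$ gives
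\begin{align}\label{station}
\Sigma^{-1}=I+\rho A^\top VA,\qquad G-H_Z=\rho\Sigma^{-1/2}FV(I-F^\top F).
\end{align}
These equations are equivalent to (\ref{nf2}), which proves the first part.

For the second part, we need $\lambda_i\ge1$ for all $i$, since $J_Y-J_Q=\Lambda-I$. This holds by definition if $v_i>0$. If $v_i=0$, then (\ref{nf2}) and $\Sigma\preceq I$ give $(J_Z)_{ii}\ge(J_Q)_{ii}$. Hence $\lambda_i-1\ge(J_Y-J_Z)_{ii}\ge0$.

For the third part, let $L=G-H_Z$. By (\ref{station}),
\begin{align}\label{lkl}
LKL^\top=\Sigma^{-1/2}\big[\rho^2FV^2F^\top-(I-\Sigma)^2\big]\Sigma^{-1/2},\qquad LKG^\top=I-\Sigma .
\end{align}
Let $K'$ be the covariance of $X\sim\mathcal N(0,K)$ given the coordinates with $v_i=0$. Deleting these coordinates gives a normal form of $K'$. By (\ref{lkl}), its value is still $e$. We may therefore assume that all $v_i>0$, so that $e=C_Y(K)-C_{J_Q}(K)+\rho^{-1}d(K,Q)$.

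Since $V^2\preceq V$, (\ref{lkl}) gives
\begin{align}\label{noise}
LKL^\top+\Sigma-I\preceq-(1-\rho)(\Sigma^{-1}-I)\preceq0 .
\end{align}
Taking traces and using $\tr(\Sigma^{-1}-I)\ge-\log|\Sigma|$, we get $\rho^{-1}d(K,Q)\le-\frac12\log|\Sigma|$. By (\ref{lkl}) and (\ref{noise}),
\begin{align*}
I+H_ZKH_Z^\top=(\Sigma+GKG^\top)+(LKL^\top+\Sigma-I)\preceq\Sigma+GKG^\top .
\end{align*}
Hence $C_{J_Q}(K)\ge C_Z(K)-\frac12\log|\Sigma|\ge C_Z(K)+\rho^{-1}d(K,Q)$. This is $f(K)\ge e$.

\section{Proof of Lemma~\ref{hash}}\label{phash}

We sort $\pi$ in decreasing order and cut it into consecutive blocks $\pi^{(1)},\pi^{(2)},\dots$ of $B$ entries. For $j\ge2$, each entry of $\pi^{(j)}$ is at most $\|\pi^{(j-1)}\|_1/B$. Hence $\sum_j\|\pi^{(j)}\|_\alpha\le\|\pi\|_\alpha+B^{-\rho}$.

Let $N_j$ be the largest number of indices of block $j$ that fall in one cell. Splitting the block into $N_j$ sets on which $h$ is injective gives $\|h\pi^{(j)}\|_\alpha\le N_j\|\pi^{(j)}\|_\alpha$. Any $l$ given indices all fall in a given cell with probability at most $B^{-l}$. Thus, the number $N$ of indices of a block in a given cell satisfies $\E2^N\le(1+1/B)^B\le3$. It follows that $\E N_j\le\log_2(3B)$. The triangle inequality completes the proof.

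\section{Proof of Lemma~\ref{additive}}\label{padditive}

Since $D<\infty$, $Z'$ has a finite second moment and finite conditional differential entropies. The bracket in (\ref{cost}) equals
\begin{align}\label{bracket}
\rho^{-1}\E[-\log p(Z'|X)]-h(Z'|U)-(\rho^{-1}-1)h(Z'|X,U).
\end{align}
The first term is additive over letters, and $\rho^{-1}-1\ge0$.

For the first part, each noise in the second test is standard Gaussian and independent of everything drawn earlier. The result is therefore a test. Since $O_1$ contains $Y_1$ and $Z_1'$, we have
\begin{align*}
I(X;O_1,O_2|U)&=I(X_1;O_1|U)+I(X_2;O_2|U,O_1),\\
h(Z'|U)&\ge h(Z_1'|U)+h(Z_2'|U,O_1),\\
h(Z'|X,U)&\ge h(Z_1'|X_1,U)+h(Z_2'|X_2,U,O_1),\\
I(X;Y|U)&\ge I(X_1;Y_1|U)+I(X_2;Y_2|U,O_1).
\end{align*}
If $a_1=0$, then $O_1$ contains $Z_1$. The last inequality then holds for $Z$ as well, and the claim follows.

If $a_1>0$, then $a_2=\beta$, and the two remaining terms of the cost combine into $\beta I(X;T|Z,U)$. Given $(U,X_1)$, the pair $(T_1,Z_1)$ is independent of $(X_2,Z_2)$. Given $(U,T_1,X_2)$, the pair $(T_2,Z_2)$ is independent of $(X_1,Z_1)$. Therefore,
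\begin{align*}
I(X;T|Z,U)&=I(X;T_1|Z,U)+I(X;T_2|Z,U,T_1)\\
&\le I(X_1;T_1|Z_1,U)+I(X_2;T_2|Z_2,U,T_1),
\end{align*}
which proves the claim in this case.

For the second part, independence gives $I(X;T|U)\ge\sum_jI(X_j;T_j|U_j)$, and the same inequality for $(T,Z)$. The terms $I(X;Y|U)$ and $I(X;Z|U)$ are additive. Each entropy in (\ref{bracket}) is at most the sum of the corresponding marginal entropies.

\section{Proof of Lemma~\ref{extremal}}\label{pextremal}

Fix $\epsilon>0$, and let $\tau$ be independent and uniform on $\{1,\dots,n\}$. By the first part of Lemma~\ref{additive}, there are $U_1,\dots,U_n$ with
\begin{align*}
\Psi(X^n|U)\le\sum_i\Psi(X_i|U_i)+\epsilon\le n\Psi(X_\tau|U_\tau,\tau)+\epsilon .
\end{align*}
The second step holds because the cost of a test is the average of its costs given $\tau$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $X_\tau-\E X_\tau$. Let $\mathcal P$ be the class of pairs $(U,X)$ in which $X$ has the law of a finite sum $\sum_jc_j\xi_j$ with $\sum_jc_j^2=1$. These $X$ have covariance at most $S$. Their squared norms are uniformly integrable. To see this, write $\xi_j$ as a bounded centered part plus a centered part of small variance, and note that the sums of the bounded parts have uniformly bounded fourth moments. Let $v=\sup_{\mathcal P}\Psi(X|U)$, which is finite. It suffices to prove $v\le\max\psi$.

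For each $k$, we choose $(U,X)\in\mathcal P$ with $\Psi(X|U)\ge v-k^{-2}$. We take $k$ independent copies $(U_{kj},X_{kj})$ and let $\bar U_k=(U_{k1},\dots,U_{kk})$. We rotate the copies so that the first letter is $\bar X_k=k^{-1/2}\sum_jX_{kj}$. Every rotated letter, with any side information, belongs to $\mathcal P$. The two parts of Lemma~\ref{additive} give
\begin{align*}
k(v-k^{-2})\le\Psi(\bar X_k|\bar U_k)+(k-1)v .
\end{align*}
Thus $\Psi(\bar X_k|\bar U_k)\ge v-1/k$.

Let $\zeta_{kj}=X_{kj}-\E[X_{kj}|U_{kj}]$ and $K_k=\E[\zeta_{k1}\zeta_{k1}^\top]\preceq S$. Along a subsequence, $K_k\to K$. The variables $|\zeta_{kj}|^2$ are uniformly integrable. Hence $\frac1k\sum_j\Cov(\zeta_{kj}|U_{kj})\to K$ in probability, and for every $\delta>0$,
\begin{align*}
\frac1k\sum_j\E\big[|\zeta_{kj}|^2\,1\{|\zeta_{kj}|>\delta\sqrt k\}\,\big|\,U_{kj}\big]\to0\quad\text{in mean}.
\end{align*}
We put all rows on one probability space and pass to a subsequence along which these limits hold almost surely, for all rational $\delta$. By the Lindeberg--Feller theorem, the conditional law of $\bar X_k-\E[\bar X_k|\bar U_k]$ tends weakly to $\mathcal N(0,K)$, almost surely.

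Fix $J\succeq0$, and let $I_k(J)$ be the mutual information of $\bar X_k$ over channel $J$, given $\bar U_k$. Lower semicontinuity of mutual information and Fatou's lemma give $\liminf I_k(J)\ge C_J(K)$. The maximum entropy theorem gives $I_k(J)\le C_J(K_k)$. Thus $I_k(J)\to C_J(K)$.

Finally, fix $(Q,J_1,J_2)$ satisfying (\ref{order}). We apply the corresponding test to $\bar X_k-\E[\bar X_k|\bar U_k]$. Its cost is at most the expression (\ref{phi}) with $I_k(J)$ in place of each $C_J(K)$, and with $d(K_k,Q)$ in place of $d(K,Q)$. Letting $k\to\infty$ gives $v\le\phi(K)$. Since $K$ does not depend on $(Q,J_1,J_2)$, we get $v\le\psi(K)$.

\section{Proof of Lemma~\ref{augustin}}\label{paugustin}

We restrict $G$ to the range of $K$. Since $\rho<1$, the objective tends to $-\infty$ when $(G,\Sigma)$ is unbounded or $\Sigma$ becomes singular. A maximizer therefore exists. We choose coordinates with $K^{-1}+F^\top F=I$. Since $-C_{J_Q}(K)$ is $\frac12\log|B|$ plus a constant, the computation leading to (\ref{station}) applies with $V=I$. With $P=FF^\top\prec I$, it gives
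\begin{gather*}
\Sigma=I-\rho P,\qquad G=\alpha\Sigma H_Z,\qquad\Sigma+GKG^\top=\Sigma(I-P)^{-1},\\
\Omega:=H_ZKH_Z^\top=\alpha^{-2}P(I-P)^{-1}(I-\rho P)^{-1}.
\end{gather*}
The map $p\mapsto\omega=p/(\alpha^2(1-p)(1-\rho p))$ is an analytic bijection from $[0,1)$ to $[0,\infty)$ with positive derivative. Hence $P$, and with it $\Gamma$, is a smooth function of $K$. Setting $\Phi=(\alpha-1)(I-P)$ gives the stated formulas for the maximizer.

For $K\succ0$, the envelope theorem gives
\begin{align*}
2\nabla\Gamma=\rho^{-1}H_Z^\top\big[\Phi(I+\Phi)-\Phi^2\big]H_Z=\rho^{-1}H_Z^\top\Phi H_Z=\alpha H_Z^\top(I-P)H_Z .
\end{align*}
This extends to singular $K$ by continuity. Let $u=(\alpha-1)(1-p)$. Then
\begin{align*}
\alpha(1-p)(1+\omega)&=1-p+u+\frac p{1+u}\ge1,\\
(1-p)(1+\alpha\omega)&=1-p+\frac p{1+u}\le1 .
\end{align*}
Hence $T_Z\preceq T_\alpha\preceq\alpha H_Z^\top(I+\alpha\Omega)^{-1}H_Z\preceq\alpha T_Z$. Integrating the middle inequality along the segment from $0$ to $K$ gives $\Gamma(K)\le C_Z(\alpha K)$.

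\section{Proof of Lemma~\ref{global}}\label{pglobal}

Under (\ref{order}), the function
\begin{align*}
\phi+\nu C_Y+\beta C_Z=(m-\mu)C_{J_1}+a_2(C_{J_2}-C_{J_1})+\mu(C_{J_1}-C_{J_Q})+\mu\rho^{-1}d
\end{align*}
is nondecreasing in $K$. Hence $\psi(K)\le\liminf_{\epsilon\downarrow0}\psi(K+\epsilon(S-K))$, and it suffices to treat $0\prec K\preceq S$.

Let $\Delta=K-K^*$ and $K_j=K^*+\frac jk\Delta$ for $1\le j\le k$. For $j\ge2$, we take independent $X\sim\mathcal N(0,K_j)$ and $X^*\sim\mathcal N(0,K^*)$, and put
\begin{align*}
X_+=\sqrt{1-1/j}\,X+\sqrt{1/j}\,X^*,\qquad X_-=\sqrt{1-1/j}\,X^*-\sqrt{1/j}\,X .
\end{align*}
Their covariances are $K_{j-1}$ and $K_1$, and their cross-covariance is $-\frac{\sqrt{j-1}}k\Delta$. We apply a nearly optimal Gaussian test to $X_+$, with output $O_+$. Given $O_+$, the vector $X_-$ is Gaussian with a covariance $K_-$ that satisfies
\begin{align*}
K_1\succeq K_-\succeq\Cov(X_-|X_+)\succeq K_1-\tfrac1k\Delta K^{-1}\Delta .
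\end{align*}
Here we used $K_{j-1}\succeq\frac{j-1}kK$. Thus $\|K_--K^*\|=O(1/k)$, uniformly in $j$ and in the test.

We next apply a nearly optimal Gaussian test to $X_-$ given $O_+$, and rotate back. The combined test and its marginals are jointly Gaussian. By the two parts of Lemma~\ref{additive} and (\ref{local}),
\begin{align*}
\psi(K_j)+\psi(K^*)\le\psi(K_{j-1})+\psi(K^*)+O(k^{-2}).
\end{align*}
Summing over $j$ and using (\ref{local}) for $K_1$ gives $\psi(K)\le\psi(K^*)+O(1/k)$. We let $k\to\infty$.

\end{document}
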